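\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\El}{\mathbb E_{\rm loop}}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\title[The critical coupling for cubic density Gibbs measures]
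{The Critical Coupling for Cubic Density Gibbs Measures Arising from Three-Body Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the high-temperature mean-field limit holds for a Bose gas
on the torus whose renormalized three-body interaction $v$ is generated by
nonnegative density channels. Liang proved this limit for bounded channels,
under a smallness condition in dimension three. We show that, in dimension
three, the classical Gibbs measure exists and describes the limit if and only
if $\iint v\le 32\pi^2$, the endpoint being included. Above this value the
relative free energy diverges at an explicit rate and the rescaled reduced
density matrices tend to zero. In dimensions two and three, the channels need
only have the integrability that makes the Hamiltonian finite, and the reduced
density matrices of every order converge in $\gS^q$ for all $q>d/2$, which is
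the optimal range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Probability measures of the form
\[
 \dd\mu(u)=z^{-1}e^{-\cD_0[u]}\dd\mu_0(u),
\]
with $\mu_0$ a Gaussian free field, are basic objects in constructive field
theory \cite{Sim74} and in the study of nonlinear Schr\"odinger equations with
random data \cite{LRS88,Bou96}. In dimensions two and three the density $|u|^2$
is infinite and has to be centered. The centered density takes both signs, so
even a repulsive interaction may fail to give a finite $z$.

We consider the problem of obtaining $\mu$ from the grand-canonical Gibbs state
$\Gamma_\lambda$ of a Bose gas as the inverse temperature $\lambda$ tends to
zero. If $Z_\lambda$ and $Z_0$ are the interacting and free partition
functions, one asks whether
\begin{equation}\label{eq:goal}
 -\log\frac{Z_\lambda}{Z_0}\to-\log z,
 \qquad
 k!\lambda^k\Gamma_\lambda^{(k)}\to
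 \gamma_\mu^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\dd\mu(u).
\end{equation}
The question goes back to \cite{LNR15,FKSS17}. Nonlocal pair interactions in
dimensions two and three were treated in \cite{LNR21,FKSS22}, local quartic
limits in \cite{FKSS25,NZZ25,Lia26b}, and local limits of higher degree in
dimension two in \cite{NYZ26}.

The work closest to ours is that of Liang \cite{Lia26a}, who introduced the
three-body interactions
\begin{equation}\label{eq:v}
 v(x-y,x-z)=\int_\Omega\dd\nu(\omega)\int_{\bT^d}
 J_\omega(x-r)J_\omega(y-r)J_\omega(z-r)\dd r,\qquad J_\omega\ge0 .
\end{equation}
Theorem~2.1 of \cite{Lia26a} gives \eqref{eq:goal}, in Hilbert--Schmidt norm,
when $\int\norm{J_\omega}_{L^\infty}^3\dd\nu<\infty$. In dimension three it
also requires
\begin{equation}\label{eq:small}
 (2\pi)^3\int_\Omega\norm{J_\omega}_{L^\infty}^3\dd\nu(\omega)<\frac1{7200}.
\end{equation}
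We replace these hypotheses by necessary and sufficient ones, and we describe
the gas when the limit fails.

\subsection{Motivation and the critical coupling}

Let $d=3$ and $g=\iint v$. Adding a large mass term $m^2$ to the free field
lowers its mean density by $x\approx m/(4\pi)$. Per unit volume, this costs an
entropy close to $\frac{16\pi^2}3x^3$ and gains an energy close to
$\frac g6x^3$. The two balance at
\[
 g_c=32\pi^2 .
\]
The same balance gives the critical coupling found by Bardeen, Moshe and Bander
\cite{BMB84} in the large-$N$ sextic model; their value $16\pi^2$ corresponds
to real fields. Here there is one complex field and no large parameter. We
have to show that, for every shape of the channels, no inhomogeneous
fluctuation does better than the uniform one. At $g=g_c$ this must be done
beyond leading order.

Transitions in the coupling constant are known for some focusing measures on
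$\bT^3$ \cite{OOT20,OOT21}, where weak and strong coupling are shown to behave
differently. In dimension one, the focusing sextic measure exists up to and
including an explicit mass threshold \cite{LRS88,OST22}, and the corresponding
quantum transition was obtained in \cite{LNZ26}. The transition studied here
occurs for a repulsive interaction and is caused by the renormalization.

\subsection{Organization of the paper}

Section~\ref{sec:setting} contains the definitions and the two main theorems,
and Section~\ref{sec:strategy} describes the method.
Section~\ref{sec:classical} constructs the classical interaction and couples it
to the quantum one. The main exponential estimate is proved in
Section~\ref{sec:quantum}. Sections~\ref{sec:free} and~\ref{sec:density} deduce
the two limits in \eqref{eq:goal}, and Section~\ref{sec:super} treats $g>g_c$.
The lattice sums are computed in Appendix~\ref{app:rate}.

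\section{Setting and main results}\label{sec:setting}

Let $d\in\{2,3\}$, $\bT^d=(\mathbb R/2\pi\Z)^d$, $V=(2\pi)^d$ and
$0<\lambda\le1$. We write $x_\pm=\max\{\pm x,0\}$, $\tau_rf=f(\cdot-r)$, and
$\norm f_m$ for the norm of $L^m(\bT^d)$. The Schatten classes are denoted by
$\gS^q$ and the operator norm by $\norm\cdot$. Constants $C,c>0$ may depend on
$d$, on the interaction, and on fixed orders and exponents, but never on
$\lambda$.

\subsection{Many-body framework and free Gibbs states}

We work on the bosonic Fock space over $\gH=L^2(\bT^d)$, with second
quantization $\dG$ and number operator $\cN$. The reduced density matrices of a
state $\Gamma$ are
\[
 \Gamma^{(k)}=\sum_{n\ge k}\binom nk\tr_{k+1\to n}\Gamma_n ,
\]
where $\Gamma_n$ is its $n$-particle block. Let $h=-\Delta+1$, with
eigenfunctions $e_p=V^{-1/2}e^{\mathrm ip\cdot x}$ and eigenvalues
$h(p)=|p|^2+1$. Let $P_K=\mathbf 1_{\{h\le K\}}$. The free state is
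$\Gamma_0=Z_0^{-1}e^{-\lambda\dG(h)}$, and we put
\[
 \mathsf C_\lambda=\frac\lambda{e^{\lambda h}-1}\le\mathsf C_0=h^{-1},
 \qquad N_0=\tr(\cN\Gamma_0),\qquad \varrho_\lambda=\frac{\lambda N_0}V .
\]
Let $G_s(x,y)$ be the kernel of $e^{-sh}$, and $G_s=G_s(x,x)$. Then
\begin{equation}\label{eq:heat}
 G_s=\frac{e^{-s}}{(4\pi s)^{d/2}}\sum_{n\in\Z^d}e^{-\pi^2|n|^2/s}\le Cs^{-3/2},
 \qquad
 \varrho_\lambda=\lambda\sum_{\ell\ge1}G_{\ell\lambda}\le C\lambda^{-1/2}.
\end{equation}

A symmetric function $F$ of the particle configuration $X=(x_1,\dots,x_n)$ acts
on Fock space by multiplication. The \emph{position law} of a state $\Gamma$ is
the probability measure on configurations with expectation
$F\mapsto\tr(F\Gamma)$. The position law of $\Gamma_0$ is denoted by
$\PP_\lambda$, and its expectation by $\E_\lambda$.

\subsection{Renormalized three-body interaction and Gibbs states}

\begin{assumption}\label{ass}
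The space $(\Omega,\nu)$ is $\sigma$-finite, the function
$(\omega,x)\mapsto J_\omega(x)\in[0,\infty)$ is jointly measurable, and
\[
 v(0,0)=\int_\Omega\norm{J_\omega}_3^3\dd\nu(\omega)<\infty .
\]
\end{assumption}

This assumption is in force throughout. With $b_\omega=\norm{J_\omega}_1$, the
coupling constant is
\[
 g=\iint_{\bT^d\times\bT^d}v=\int_\Omega b_\omega^3\dd\nu(\omega)<\infty .
\]
We discard the channels with $b_\omega=0$ and exclude the trivial case $g=0$.
The centered density of a configuration and its channel field are
\[
 \rho(f)=\lambda\sum_{j=1}^nf(x_j)-\varrho_\lambda\int_{\bT^d}f,
 \qquad \Xi(\omega,r)=\rho(\tau_rJ_\omega).
\]
Let $\norm\cdot_*$ be the norm of $L^3(\Omega\times\bT^d,\dd\nu\dd r)$. The
renormalized interaction of \cite{Lia26a} and its attractive part are
\[
 W_\lambda=\frac16\int_\Omega\int_{\bT^d}\Xi^3\dd r\dd\nu,
 \qquad W_\lambda^-=\frac16\norm{\Xi_-}_*^3 .
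\]
Minkowski's inequality shows that $W_\lambda$ is bounded on each particle
sector. Since $\Xi\ge-\varrho_\lambda b_\omega$,
\begin{equation}\label{eq:crude}
 -W_\lambda\le W_\lambda^-\le\frac{gV}6\varrho_\lambda^3\le C\lambda^{-3/2}.
\end{equation}
Hence $\Gamma_\lambda=Z_\lambda^{-1}e^{-\lambda\dG(h)-W_\lambda}$ is a
well-defined state.

We denote quantum and classical relative entropies by $\cH$ and $\cH_{\rm cl}$.
For a state $\Gamma$ with finite $\cH(\Gamma,\Gamma_0)$ and
$\tr(W_\lambda\Gamma)$, the Gibbs variational principle takes the form
\begin{equation}\label{eq:gibbs}
 0\le\cH(\Gamma,\Gamma_\lambda)
 =\cH(\Gamma,\Gamma_0)+\tr(W_\lambda\Gamma)+\log\frac{Z_\lambda}{Z_0}.
\end{equation}
We also use Pinsker's inequality
$\norm{\Gamma-\Gamma'}_{\gS^1}^2\le2\cH(\Gamma,\Gamma')$, and the fact that
passing to position laws does not increase the relative entropy \cite{OP93}.

\subsection{Classical Gibbs measures}

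Let $\mu_0$ be the complex Gaussian measure with covariance $h^{-1}$, and set
\[
 \cM_0^f=\lim_{K\to\infty}\int_{\bT^d}f\,\big(|P_Ku|^2-\E_{\mu_0}|P_Ku|^2\big),
 \qquad
 \cD_0=\frac16\int_\Omega\int_{\bT^d}\big(\cM_0^{\tau_rJ_\omega}\big)^3\dd r\dd\nu .
\]
Section~\ref{sec:classical} shows that $\cD_0\in L^1(\mu_0)$. Let
$z=\int e^{-\cD_0}\dd\mu_0\in(0,\infty]$. When $z<\infty$, we set
$\dd\mu=z^{-1}e^{-\cD_0}\dd\mu_0$ and define $\gamma_\mu^{(k)}$ in
\eqref{eq:goal} through its Fourier matrix elements.

\subsection{Main results}

We say that the model is \emph{stable} if $d=2$, or if $d=3$ and
$g\le g_c=32\pi^2$.

\begin{theorem}[Quantum-to-classical limit]\label{thm:main}
Let Assumption~\ref{ass} hold and let the model be stable. Then $z<\infty$ and
\begin{equation}\label{eq:main-free}
 -\log\frac{Z_\lambda}{Z_0}\to-\log z\qquad(\lambda\downarrow0).
\end{equation}
For every $k\ge1$ and every $q>d/2$,
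\begin{equation}\label{eq:main-density}
 k!\lambda^k\Gamma_\lambda^{(k)}\to\gamma_\mu^{(k)}
 \qquad\text{in }\gS^q(\gH^{\otimes_sk}).
\end{equation}
The limit $\gamma_\mu^{(k)}$ does not belong to $\gS^{d/2}$.
\end{theorem}

For the complementary case, define for $\alpha\ge0$
\[
 \Psi(\alpha)=\frac1{(4\pi)^{3/2}}\sum_{\ell\ge1}
 \frac{e^{-\ell\alpha}-1+\ell\alpha}{\ell^{5/2}},
 \qquad
 \mathsf P(g)=\max_{\alpha\ge0}
 \Big\{\Psi(\alpha)-\frac1{6\pi}\sqrt{\frac{g_c}g}\,\alpha^{3/2}\Big\}.
\]

\begin{theorem}[Supercritical regime]\label{thm:super}
Let Assumption~\ref{ass} hold, with $d=3$ and $g>32\pi^2$. Then $z=\infty$ and
\begin{equation}\label{eq:super-free}
 \lim_{\lambda\downarrow0}\lambda^{3/2}\log\frac{Z_\lambda}{Z_0}
 =(2\pi)^3\,\mathsf P(g)>0 .
\end{equation}
Moreover, $\lambda^k\Gamma_\lambda^{(k)}\to0$ in $\gS^2$ for every $k\ge1$.
\end{theorem}

\begin{remark}[On the assumption]
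Assumption~\ref{ass} cannot be weakened. For $t,m\ge0$ one has
$(t-m)^3+m^3\ge t^3/4$, so adding one particle to the vacuum raises $W_\lambda$
by at least $\lambda^3v(0,0)/24$. The Hamiltonian is therefore finite only if
$v(0,0)<\infty$.
\end{remark}

\begin{remark}[Comparison with earlier results]
Condition \eqref{eq:small} forces $g<(2\pi)^6/7200<8.6$, whereas
$g_c\approx315.8$. For a channel of width $\varepsilon$ it forces
$g=O(\varepsilon^9)$, whereas $g_c$ does not depend on the channels. For
$k\ge2$, the operator convergence in \cite{LNR21,Lia26a,Lia26b,NYZ26} is in
$\gS^2$. Our interaction is fixed and has the form \eqref{eq:v}; we make no
claim about local limits or other three-body potentials.
\end{remark}

\section{Strategy of the proof}\label{sec:strategy}

The central estimate says that, for a stable model,
\[
 \PP_\lambda(W_\lambda^->s)\le Ce^{-s-cs^{2/3}} .
\]
The correction $s^{2/3}$ is what makes the endpoint accessible.

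\smallskip\noindent\textbf{Exponential estimate.}
Jensen's inequality along Brownian loops bounds the Laplace transform of $\rho$
by that of a random measure with independent increments. This gives sharp
large-deviation bounds for test functions that form a partition of unity.
Translates of a channel overlap, but after a mild truncation they are averages
of \emph{random} partitions of unity with $n$ members. Convexity then transfers
the bound to the channels. The argument is modelled on Finner's generalized
H\"older inequality \cite{Fin92}, which would require true independence. For an
event of probability $e^{-H}$, the errors are of order $n\log H+H/n$. With
$n\sim H^{1/2}$ they are smaller than a gain of order $H^{2/3}$, which comes
from the mass term in $h$.

\smallskip\noindent\textbf{Relative free energy.}
Once uniform integrability is known, we follow the coherent-state variational
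argument of \cite{Lia26a}. We truncate the trial state, because the Gibbs
weight is not known to have any moment beyond the first at $g=g_c$.

\smallskip\noindent\textbf{Reduced density matrices.}
In \cite{Lia26a}, Ginibre's representation is used to dominate integral kernels
pointwise. We take finite differences in the lengths of the open paths and
obtain the operator inequality
$\lambda^k\Gamma_\lambda^{(k)}\le C(\lambda+h^{-1})^{\otimes k}$. This leads to
the full range $q>d/2$.

\section{Classical model: Gaussian fields and the coupling}\label{sec:classical}

Let $(\beta_p)_{p\in\Z^d}$ be independent standard complex Gaussian variables,
and let $u_\lambda=\sum_p\beta_p\mathsf C_\lambda^{1/2}e_p$ for
$0\le\lambda\le1$. The field $u_0$ has law $\mu_0$. For $\lambda>0$ the field
$u_\lambda$ is smooth, and $u_\lambda(x)$ has variance $\varrho_\lambda$.

\subsection{Mass renormalization}

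For a Hermitian Hilbert--Schmidt matrix $T$, the centered quadratic form
$Q(T)=\sum T_{pp'}(\bar\beta_p\beta_{p'}-\delta_{pp'})$ satisfies
$\norm{Q(T)}_{L^3}\le C\norm T_{\gS^2}$; see \cite[Lemma~A.1]{Lia26a}. For real
$f\in L^2$, let $T_\lambda(f)=\mathsf C_\lambda^{1/2}f\mathsf C_\lambda^{1/2}$,
understood as a matrix in the Fourier basis. The Cauchy--Schwarz inequality
gives $\sum_ph(p)^{-1}h(p-p')^{-1}\le\tr h^{-2}$ for every $p'$. By Parseval's
identity,
\[
 \norm{T_\lambda(f)}_{\gS^2}^2\le\norm{T_0(f)}_{\gS^2}^2
 \le V^{-1}\tr(h^{-2})\norm f_2^2 .
\]
By dominated convergence, both $T_\lambda(f)$ and $P_KT_0(f)P_K$ tend to
$T_0(f)$ in $\gS^2$. Set $\cM_\lambda^f=Q(T_\lambda(f))$. For $\lambda=0$ this
agrees with the definition in Section~\ref{sec:setting}, and for $\lambda>0$ it
equals $\int f(|u_\lambda|^2-\varrho_\lambda)$. We have shown that
\begin{equation}\label{eq:M}
 \E|\cM_\lambda^f|^3\le C\norm f_2^3,\qquad
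 \lim_{\lambda\downarrow0}\E|\cM_\lambda^f-\cM_0^f|^3=0 .
\end{equation}
Dominated convergence in $(\omega,r)$ now defines
$\Xi_0(\omega,r)=\cM_0^{\tau_rJ_\omega}$ as the limit of its Fourier cutoffs,
with $\E\norm{\Xi_0}_*^3<\infty$. In particular $\cD_0\in L^1(\mu_0)$. We put
$\cD_0^-=\frac16\norm{(\Xi_0)_-}_*^3$.

\subsection{Coupling with the free gas}

Let $\xi(u)=e^{-\norm u_2^2/2}\bigoplus_n(n!)^{-1/2}u^{\otimes n}$ be the
coherent state, and let $\Pi_\lambda$ be the projection onto
$\xi(u_\lambda/\sqrt\lambda)$. Then $\Gamma_0=\E\,\Pi_\lambda$; see
\cite[Lemma~6.2]{Lia26a}. The position law of $\Pi_\lambda$ is the Poisson
process with intensity $|u_\lambda|^2/\lambda$. Thus $\PP_\lambda$ is a mixture
of Poisson processes, a description due to Macchi \cite{Mac75}.

To realize all $\lambda$ on one probability space, take a unit Poisson process
on $\bT^d\times[0,\infty)$, independent of $(\beta_p)$. Let $X$ consist of the
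positions $x$ of its points $(x,t)$ with $t\le|u_\lambda(x)|^2/\lambda$.

\begin{proposition}[Convergence of the interaction]\label{prop:coupling}
For $0\le f\in L^3$ one has $\E|\rho(f)|^3\le C\norm f_3^3$. As
$\lambda\downarrow0$, $W_\lambda\to\cD_0$ and $W_\lambda^-\to\cD_0^-$ in $L^1$.
\end{proposition}

\begin{proof}
Given $u_\lambda$, the variable $Y=\rho(f)-\cM_\lambda^f$ is a centered Poisson
integral with cumulants $\kappa_m=\lambda^{m-1}\int f^m|u_\lambda|^2$. Since
$f\ge0$, we have $\E[e^{-tY}\mid u_\lambda]\le e^{t^2\kappa_2/2}$ for $t\ge0$.
Therefore
\[
 \E[|Y|^3\mid u_\lambda]=\kappa_3+2\E[Y_-^3\mid u_\lambda]
 \le\kappa_3+C\kappa_2^{3/2}.
\]
Minkowski's inequality and \eqref{eq:heat} give
\[
 \E|Y|^3\le\lambda^2\varrho_\lambda\norm f_3^3
 +C(\lambda\varrho_\lambda)^{3/2}\norm f_2^3\le C\lambda^{3/4}\norm f_3^3 .
\]
With \eqref{eq:M}, this proves the first claim. Dominated convergence then
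gives $\E\norm{\Xi-\Xi_0}_*^3\to0$, and the other claims follow from H\"older's
inequality.
\end{proof}

\section{Quantum model: loops and exponential estimates}\label{sec:quantum}

\subsection{Ginibre loop representation}

Let $\mathbb B_{x,y}^s$ be the Brownian bridge measure of total mass
$G_s(x,y)$. A path $w$ of duration $\ell\lambda$ consists of $\ell$
\emph{legs}, namely $s\mapsto w(s+i\lambda)$ for $s\in[0,\lambda]$ and
$0\le i<\ell$. For a finite family $\eta$ of such paths, let $X_s(\eta)$ be the
configuration occupied by its legs at time $s$, and set
\[
 U(\eta)=\frac1\lambda\int_0^\lambda W_\lambda(X_s(\eta))\dd s .
\]
Under $\El$, let $\eta$ be the Poisson process of loops with finite intensity
\[
 \mathfrak L=\sum_{\ell\ge1}\frac1\ell\int_{\bT^d}\mathbb B_{x,x}^{\ell\lambda}\dd x .
\]
We use the following formulas of Ginibre \cite{Gin71}. The derivation in
\cite[Appendix~D]{Lia26a} requires only that $W_\lambda$ be symmetric, bounded
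on each sector, and bounded below. First, for $F\ge0$ and $s\in[0,\lambda]$,
\begin{equation}\label{eq:G1}
 \frac{Z_\lambda}{Z_0}=\El e^{-U},\qquad
 \tr(F\Gamma_\lambda)=\frac{\El[F(X_s)e^{-U}]}{\El e^{-U}} .
\end{equation}
The independence of $s$ is the cyclicity of the trace. Taking $W_\lambda=0$
shows that $X_s$ has law $\PP_\lambda$ under $\El$.

Second, $\Gamma_\lambda^{(k)}$ is the restriction to symmetric functions of
$\mathsf K=\sum_{\ell\in\{1,2,\dots\}^k}\mathsf K_\ell$, where
\begin{equation}\label{eq:G2}
 \mathsf K_\ell(\underline x;\underline y)
 =\int R(w)\prod_{i=1}^k\dd\mathbb B_{x_i,y_i}^{\ell_i\lambda}(w_i),
 \qquad R(w)=\frac{\El e^{-U(\eta\cup w)}}{\El e^{-U(\eta)}} .
\end{equation}
We write $|\ell|=\sum_i\ell_i$. As observed in \cite{Lia26a}, adding particles
increases $W_\lambda$, so $0\le R\le1$. Integrating the symmetrized kernel on
the diagonal gives
\begin{equation}\label{eq:number}
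 \tr\Gamma_\lambda^{(k)}\le\tr\Gamma_0^{(k)}\le N_0^k .
\end{equation}

\subsection{The Laplace transform}

Let $\mathsf e(y)=e^{-y}-1+y$. For $t\ge0$, define
\[
 \psi_\lambda(t)=\sum_{\ell\ge1}\frac{G_{\ell\lambda}}\ell\,\mathsf e(\ell\lambda t),
 \qquad
 \psi_0(t)=\frac1V\sum_{p\in\Z^d}
 \Big[\frac t{h(p)}-\log\Big(1+\frac t{h(p)}\Big)\Big].
\]
These functions are nonnegative and convex, and they vanish to second order at
$0$. The rate function
\[
 I_\lambda(x)=\sup_{t\ge0}\{tx-\psi_\lambda(t)\}
\]
vanishes for $x\le0$.

\begin{lemma}[Rate function]\label{lem:rate}
One has $\psi_\lambda(t)\le\psi_0(t)\le Ct^{3/2}$. If the model is stable, then
\begin{equation}\label{eq:rate}
 I_\lambda(x)\ge\frac g6x^3+x^2-C\qquad(x\ge0).
\end{equation}
If $d=3$, then $\psi_0(t)\sim t^{3/2}/(6\pi)$ as $t\to\infty$ and
$\Psi(\alpha)\sim\alpha^{3/2}/(6\pi)$ as $\alpha\downarrow0$. Moreover, there
are numbers $\varepsilon_\lambda\to0$ such that
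\begin{equation}\label{eq:scaling}
 |\lambda^{3/2}\psi_\lambda(\alpha/\lambda)-\Psi(\alpha)|
 \le\varepsilon_\lambda\alpha\qquad(\alpha\ge0).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:rate}. The next lemma uses the convexity
argument that underlies semiclassical bounds on heat traces.

\begin{lemma}[Local bound on the Laplace transform]\label{lem:laplace}
For $0\le f\in L^{3/2}$,
\begin{equation}\label{eq:laplace}
 \log\E_\lambda e^{-\rho(f)}\le\int_{\bT^d}\psi_\lambda(f(x))\dd x ,
\end{equation}
with equality for constant $f$. If $H\ge1$ and $\QQ$ is a probability measure
with $\QQ\le e^H\PP_\lambda$, then
\begin{equation}\label{eq:moments}
 \E_\QQ\,\rho(f)_-^m\le C_mH^{m/3}\norm f_{3/2}^m\qquad(m\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_\ell$ be the positions at time $0$ of the legs of a loop. The
exponential formula for Poisson processes and the convexity of $\mathsf e$ give
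\[
 \log\E_\lambda e^{-\rho(f)}
 =\int\mathsf e\Big(\lambda\sum_{i=1}^\ell f(y_i)\Big)\dd\mathfrak L
 \le\int\frac1\ell\sum_{i=1}^\ell\mathsf e(\ell\lambda f(y_i))\dd\mathfrak L .
\]
Under $\int\mathbb B_{x,x}^{\ell\lambda}\dd x$, each $y_i$ has the constant
density $G_{\ell\lambda}$. This proves \eqref{eq:laplace}. Since
$\psi_\lambda(t)\le Ct^{3/2}$, Chernoff's bound gives
$\PP_\lambda(\rho(f)_->s\norm f_{3/2})\le e^{-cs^3}$. The $\QQ$-probability of
this event is at most $\min\{1,e^{H-cs^3}\}$, and \eqref{eq:moments} follows by
integration.
\end{proof}

\subsection{Random partitions of unity}

For a measurable function $0\le\chi\le1$ on $\bT^d$, set
\[
 \cI(\chi)=\sup_{t\ge0}\Big\{-t\rho(\chi)-\psi_\lambda(t)\int\chi\Big\}\ge0 .
\]

\begin{lemma}\label{lem:partition}
If $\chi_1,\dots,\chi_n\ge0$ and $\sum_i\chi_i\le1$, then for $0<\theta<1$
\[
 \E_\lambda\exp\Big((1-\theta)\sum_{i=1}^n\cI(\chi_i)\Big)\le\theta^{-n}.
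\]
\end{lemma}

\begin{proof}
For $t_i\ge0$, convexity gives
$\psi_\lambda(\sum_it_i\chi_i)\le\sum_i\chi_i\psi_\lambda(t_i)$. By
\eqref{eq:laplace},
\begin{equation}\label{eq:joint}
 \E_\lambda\exp\sum_i\Big(-t_i\rho(\chi_i)-\psi_\lambda(t_i)\int\chi_i\Big)\le1 .
\end{equation}
Fix $s_i\ge0$. The event $\{\cI(\chi_i)>s_i\}$ is the union over $t>0$ of the
events
\[
 A_i(t)=\Big\{-t\rho(\chi_i)-\psi_\lambda(t)\int\chi_i>s_i\Big\}.
\]
Each $A_i(t)$ confines $\rho(\chi_i)$ to a half-line, so for fixed $i$ these
events are totally ordered by inclusion. Markov's inequality,
\eqref{eq:joint} and monotone convergence therefore give, for every set $S$ of
indices,
\[
 \PP_\lambda\big(\cI(\chi_i)>s_i\text{ for all }i\in S\big)
 \le e^{-\sum_{i\in S}s_i}.
\]
Now write
$e^{(1-\theta)\cI}=1+(1-\theta)\int_0^\infty e^{(1-\theta)s}\mathbf 1_{\{\cI>s\}}\dd s$
and expand the product over $i$. The expectation is at most
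$(1+\frac{1-\theta}\theta)^n=\theta^{-n}$.
\end{proof}

\begin{proposition}[Sharp one-channel estimate]\label{prop:channel}
Let $j\ge0$ with $\int j=1$, let $n\ge1$ be an integer, and put
$j^{(n)}=j/(1+Vj/n)$. If $H\ge1$ and $\cH_{\rm cl}(\QQ,\PP_\lambda)\le H$, then
\[
 \E_\QQ\int_{\bT^d}I_\lambda\big(-\rho(\tau_rj^{(n)})\big)\dd r
 \le H+2n+n\log(1+H).
\]
\end{proposition}

\begin{proof}
Let $r_1,\dots,r_n$ be independent uniform points of $\bT^d$, independent of
the particles, and write $\mathbf E$ for their expectation. The law of
$\Sigma_i(x)=\sum_{m\ne i}j(x-r_m)$ depends on neither $x$ nor $i$, and its
mean is $(n-1)/V$. By Jensen's inequality, for $y>0$,
\[
 \vartheta(y):=\frac y{y+n/V}\Big(\mathbf E\frac y{y+\Sigma_i(x)}\Big)^{-1}\le1 .
\]
Define
\[
 \chi_i(x)=\vartheta(j(x-r_i))\,\frac{j(x-r_i)}{\sum_{m=1}^nj(x-r_m)},
\]
with $\chi_i(x)=0$ if $j(x-r_i)=0$. Then $\sum_i\chi_i\le1$, and for every $x$
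\[
 \mathbf E[\chi_i(x)\mid r_i]=\frac{j(x-r_i)}{j(x-r_i)+n/V}
 =\frac Vn\,j^{(n)}(x-r_i).
\]
For a fixed configuration, $\cI$ is a supremum of linear functionals. Since
$\int j^{(n)}\le1$ and $\psi_\lambda\ge0$, it follows that
\[
 \mathbf E[\cI(\chi_i)\mid r_i]\ge\cI\Big(\frac Vn\tau_{r_i}j^{(n)}\Big)
 \ge\frac Vn\,I_\lambda\big(-\rho(\tau_{r_i}j^{(n)})\big).
\]
Let $Y=\int I_\lambda(-\rho(\tau_rj^{(n)}))\dd r$. Averaging over $r_i$ and
summing over $i$ gives $Y\le\mathbf E\sum_i\cI(\chi_i)$. By Jensen's inequality
and Lemma~\ref{lem:partition}, $\E_\lambda e^{(1-\theta)Y}\le\theta^{-n}$. The
entropy inequality then gives
\[
 (1-\theta)\E_\QQ Y\le H+n\log(1/\theta).
\]
The choice $\theta=n/(n+H)$ yields
$\E_\QQ Y\le(1+n/H)(H+n\log(1+H/n))$, which implies the claim.
\end{proof}

We apply this to all channels at once. Put $j_\omega=J_\omega/b_\omega$, and
let $\dd\varpi=g^{-1}b_\omega^3\dd\nu$, a probability measure on $\Omega$. By
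Assumption~\ref{ass}, $\int\norm{j_\omega}_3^3\dd\varpi<\infty$. Given $N\ge1$,
set
\[
 n_\omega=\lceil N\norm{j_\omega}_3\rceil,\qquad
 J_\omega'=b_\omega j_\omega^{(n_\omega)},\qquad J_\omega''=J_\omega-J_\omega' .
\]
Since $0\le J_\omega''\le b_\omega Vj_\omega^2/n_\omega$, we have
\begin{equation}\label{eq:split}
 \norm{J_\omega''}_{3/2}\le\frac VN\norm{J_\omega}_3,
 \qquad\int n_\omega\dd\varpi\le CN .
\end{equation}
Let $\Xi=\Xi'+\Xi''$ be the corresponding decomposition of the field, and put
$y_\omega(r)=\Xi'(\omega,r)_-/b_\omega$. Then
\begin{equation}\label{eq:y}
 \frac16\norm{\Xi'_-}_*^3=\int\dd\varpi\int\frac g6y_\omega^3\dd r .
\end{equation}
Whenever $H\ge1$ and $\cH_{\rm cl}(\QQ,\PP_\lambda)\le H$,
Proposition~\ref{prop:channel} gives
\begin{equation}\label{eq:entropy}
 \E_\QQ\int I_\lambda(y_\omega)\dd r\le H+Cn_\omega\log(1+H).
\end{equation}

\subsection{Exponential estimates}

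\begin{proposition}[Tail of the attractive part]\label{prop:tail}
If the model is stable, then
\begin{equation}\label{eq:tail}
 \PP_\lambda(W_\lambda^->s)\le Ce^{-s-cs^{2/3}}\qquad(s\ge0).
\end{equation}
Consequently, for every $m\ge0$,
\begin{equation}\label{eq:UI}
 \sup_{0<\lambda\le1}\E_\lambda\big[e^{W_\lambda^-}(1+W_\lambda^-)^m\big]<\infty,
 \qquad \E\big[e^{\cD_0^-}(1+\cD_0^-)^m\big]<\infty .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $A=\{W_\lambda^->s\}$ has positive probability. Put
\[
 \QQ=\PP_\lambda(\,\cdot\mid A),\qquad
 H=\max\{1,-\log\PP_\lambda(A)\},\qquad N=H^{1/2}.
\]
Then $\QQ\le e^H\PP_\lambda$. Let $M_i(\omega)=\E_\QQ\int y_\omega^i\dd r$. By
\eqref{eq:rate}, \eqref{eq:entropy} and \eqref{eq:moments},
\[
 \frac g6M_3+M_2\le H+Cn_\omega\log(1+H),\qquad
 M_4\le C\norm{j_\omega}_3^4H^{4/3}.
\]
If $\frac g6M_3\ge H/2$, the Cauchy--Schwarz inequality gives
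\[
 M_2\ge M_3^2/M_4\ge c\norm{j_\omega}_3^{-4}H^{2/3}.
\]
Otherwise $\frac g6M_3\le H-\frac12H^{2/3}$. In both cases,
\[
 \frac g6M_3\le H-c_\omega H^{2/3}+Cn_\omega\log(1+H),
 \qquad c_\omega=\min\big\{\tfrac12,c\norm{j_\omega}_3^{-4}\big\}.
\]
The number $\int c_\omega\dd\varpi$ is positive and does not depend on
$\lambda$ or $s$. Integrating, and using \eqref{eq:split} and \eqref{eq:y}, we
find
\[
 \frac16\E_\QQ\norm{\Xi'_-}_*^3\le H-cH^{2/3}+CH^{1/2}\log(1+H)\le CH .
\]
For the remainder, \eqref{eq:moments} and \eqref{eq:split} give
$\E_\QQ\norm{\Xi''_-}_*^3\le CH/N^3$. Since $\Xi_-\le\Xi_-'+\Xi_-''$,
Minkowski's inequality yields
\[
 s\le\E_\QQ W_\lambda^-\le\frac16\E_\QQ\norm{\Xi'_-}_*^3+\frac{CH}N
 \le H-cH^{2/3}+C .
\]
Hence $H\ge s+cs^{2/3}-C$. As $\PP_\lambda(A)\le e^{1-H}$, this proves
\eqref{eq:tail}. The first bound in \eqref{eq:UI} follows by integration. The
second follows from Proposition~\ref{prop:coupling} and Fatou's lemma.
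\end{proof}

\section{Quantum-to-classical convergence of the relative free energy}\label{sec:free}

In this section and the next, the model is stable. By \eqref{eq:UI},
$z<\infty$.

\subsection{Relative free-energy lower bound}

Jensen's inequality in the time variable of \eqref{eq:G1} gives the
Golden--Thompson bound $Z_\lambda/Z_0\le\E_\lambda e^{-W_\lambda}$. By
Proposition~\ref{prop:coupling}, $e^{-W_\lambda}\to e^{-\cD_0}$ in probability,
and by \eqref{eq:UI} this family is uniformly integrable. Thus
\begin{equation}\label{eq:limsup}
 \limsup_{\lambda\downarrow0}\frac{Z_\lambda}{Z_0}\le z .
\end{equation}

\subsection{Relative free-energy upper bound}

For $L\ge1$, define
\[
 z_L=\E e^{-\max\{\cD_0,-L\}},\qquad
 f_L=z_L^{-1}e^{-\max\{\cD_0,-L\}},\qquad
 \widetilde\Gamma_{\lambda,L}=\E[f_L\Pi_\lambda].
\]
The density $f_L$ is a bounded function of $(\beta_p)$, and $z_L\uparrow z$.

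\begin{proposition}\label{prop:state}
The limit \eqref{eq:main-free} holds, and
\[
 \limsup_{\lambda\downarrow0}
 \norm{\Gamma_\lambda-\widetilde\Gamma_{\lambda,L}}_{\gS^1}^2\le2\log(z/z_L).
\]
\end{proposition}

\begin{proof}
The relative entropy of two mixtures of coherent states is at most that of the
mixing measures \cite[Lemma~B.1]{Lia26a}. Hence
$\cH(\widetilde\Gamma_{\lambda,L},\Gamma_0)\le\E[f_L\log f_L]$. By
Proposition~\ref{prop:coupling},
\[
 \tr(W_\lambda\widetilde\Gamma_{\lambda,L})=\E[f_LW_\lambda]\to\E[f_L\cD_0].
\]
Since $\log f_L+\cD_0\le-\log z_L$, formula \eqref{eq:gibbs} gives
\[
 0\le\cH(\widetilde\Gamma_{\lambda,L},\Gamma_\lambda)
 \le\log\frac{Z_\lambda}{Z_0}-\log z_L+o(1).
\]
Thus $\liminf Z_\lambda/Z_0\ge z_L$ for every $L$. Together with
\eqref{eq:limsup}, this proves \eqref{eq:main-free}. The trace-norm bound
follows from the same display and Pinsker's inequality.
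\end{proof}

\section{Quantum-to-classical convergence of reduced density matrices}\label{sec:density}

\begin{proposition}[Operator domination]\label{prop:operator}
For every $k\ge1$,
\begin{equation}\label{eq:operator}
 \lambda^k\Gamma_\lambda^{(k)}\le C_k(\lambda+h^{-1})^{\otimes k}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: finite differences.}
Let $A=(1-e^{-\lambda h})^{\otimes k}$. Applying $e^{-\lambda h}$ to the $i$-th
left variable of $\mathsf K_\ell$ attaches to $w_i$ an initial leg that does
not enter $R$. For $S'\subset\{1,\dots,k\}$, let $w^{S'}$ be obtained from $w$
by deleting the first leg of each $w_i$ with $i\in S'$. Put
$S(\ell)=\{i:\ell_i\ge2\}$. Expanding $A$ and reindexing the lengths, we obtain
\begin{equation}\label{eq:AK}
 (A\mathsf K)(\underline x;\underline y)
 =\sum_\ell\int\Delta R(w)\prod_{i=1}^k
 \dd\mathbb B_{x_i,y_i}^{\ell_i\lambda}(w_i),
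\end{equation}
where
\[
 \Delta R(w)=\sum_{S'\subset S(\ell)}(-1)^{|S'|}R(w^{S'}).
\]
The rearrangement is justified because $\norm{\mathsf K_\ell}\le
e^{-\lambda|\ell|}$, by the Schur test.

\emph{Step 2: the size of $\Delta R$.}
Fix $\ell$ and $w$, and write $S=S(\ell)$. In this step, integrals and $L^3$
norms refer to the measure $\lambda^{-1}\dd s\dd\nu\dd r$ on
$[0,\lambda]\times\Omega\times\bT^d$, and $\Xi$ is the field of $X_s(\eta)$. A
leg $x(s)$ adds to $\Xi$ the nonnegative function $\lambda J_\omega(x(s)-r)$,
whose $L^3$ norm is $\lambda v(0,0)^{1/3}$.

For $\theta\in[0,1]^S$, let $\phi_\theta$ be the sum of these functions over
the legs of $w$, where the first leg of $w_i$ has weight $\theta_i$ if
$i\in S$. Put $U_\theta=\frac16\int(\Xi+\phi_\theta)^3$, so that
$U_\theta\ge U(\eta)$. Then
\[
 \Delta R(w)=\frac1{\El e^{-U}}\int_{[0,1]^S}
 \El\big[\partial_Se^{-U_\theta}\big]\dd\theta,
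 \qquad\partial_S=\prod_{i\in S}\partial_{\theta_i}.
\]
For nonempty $S'\subset S$, H\"older's inequality gives
\[
 |\partial_{S'}U_\theta|\le C\lambda^{|S'|}\big(1+\norm\Xi_{L^3}+\lambda|\ell|\big)^2 .
\]
Summing over the set partitions of $S$ in the chain rule, we get
\[
 |\partial_Se^{-U_\theta}|\le C\lambda^{|S|}(1+\lambda|\ell|)^{2k}
 (1+\norm\Xi_{L^3})^{2k}e^{-U(\eta)} .
\]
Let $U^\pm=\frac16\int\Xi_\pm^3$. Then $U(\eta)=U^+-U^-$ and
$\norm\Xi_{L^3}^3=6(U^++U^-)$, so
\[
 (1+\norm\Xi_{L^3})^{2k}e^{-U(\eta)}\le Ce^{U^-}(1+U^-)^k .
\]
The variable $U^-$ is the time average of $W_\lambda^-(X_s)$. By Jensen's
inequality and \eqref{eq:UI}, the right-hand side has bounded expectation.
Also, $\El e^{-U}\ge e^{-\E_\lambda W_\lambda}\ge c$ by
Proposition~\ref{prop:coupling}. Therefore
\[
 |\Delta R(w)|\le C\lambda^{|S(\ell)|}(1+\lambda|\ell|)^{2k}.
\]

\emph{Step 3: conclusion.}
The Schur test applied to \eqref{eq:AK} gives
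\[
 \norm{A\mathsf K}\le C\sum_\ell\lambda^{|S(\ell)|}e^{-\lambda|\ell|/2}
 \le C\Big(1+\lambda\sum_{m\ge2}e^{-\lambda m/2}\Big)^k\le C .
\]
The operator $A$ is positive, has a bounded inverse, and preserves the
symmetric subspace. The positive operator $A^{1/2}\Gamma_\lambda^{(k)}A^{1/2}$
is similar to $A\Gamma_\lambda^{(k)}$, so its norm is at most $C$. Thus
$\Gamma_\lambda^{(k)}\le CA^{-1}$. Finally,
$\lambda(1-e^{-\lambda h})^{-1}=\lambda+\mathsf C_\lambda\le\lambda+h^{-1}$.
\end{proof}

The right-hand side of \eqref{eq:operator} is not compact. We control the high
frequencies through the particle number.

\begin{lemma}[Schatten bounds]\label{lem:schatten}
For $d/2<q\le2$ and $k\ge1$, one has
$\norm{\lambda^k\Gamma_\lambda^{(k)}}_{\gS^q}\le C$.
\end{lemma}

\begin{proof}
Let $B=h^{1-q}\mathbf 1_{\{\lambda h\le1\}}$. Then $0\le B\le1$ and
$(\lambda+h^{-1})^{q-1}\le2(B+\lambda^{q-1})$. Since $x\mapsto x^{q-1}$ is
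operator monotone, \eqref{eq:operator} gives
\begin{align*}
 \tr\big(\lambda^k\Gamma_\lambda^{(k)}\big)^q
 &\le C\lambda^k\tr\big[\Gamma_\lambda^{(k)}(B+\lambda^{q-1})^{\otimes k}\big]\\
 &\le C\lambda^k\tr\big[\Gamma_\lambda\big(\dG(B)+\lambda^{q-1}\cN\big)^k\big]\\
 &\le C\lambda^k\tr[\Gamma_\lambda\dG(B)^k]+C\lambda^{qk}\tr[\Gamma_\lambda\cN^k].
\end{align*}
Expand $\dG(B)^k$ according to the number $m$ of distinct particles involved.
By \eqref{eq:operator}, the first term is at most
\[
 C\sum_{m=1}^k\lambda^m\tr[\Gamma_\lambda^{(m)}B^{\otimes m}]
 \le C\sum_{m=1}^k(2\tr h^{-q})^m<\infty .
\]
By \eqref{eq:number}, the second term is at most $C\lambda^{qk}(1+N_0)^k$. This
is bounded, because $(e^x-1)^{-1}\le Cx^{-q}$ implies
$\lambda^qN_0\le C\tr h^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:state} gives \eqref{eq:main-free}. It remains to prove
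the statements about density matrices.

\emph{Step 1: matrix elements.}
Let $\varphi$ be a trigonometric polynomial with $\norm\varphi_2=1$. The
variable $Y=|\langle\varphi,u_0\rangle|^2$ is exponential with mean at most
$1$. The inequality $e^xY^m\le e^x(2x)^m+e^{Y/2}Y^m$ for $x\ge0$, together with
\eqref{eq:UI}, shows that $\E[e^{-\cD_0}Y^m]<\infty$ for all $m$.

Let $O_m=\lambda^ma^\dagger(\varphi)^ma(\varphi)^m\ge0$, where
$a^\dagger(\varphi)$ and $a(\varphi)$ are the creation and annihilation
operators. Then
\begin{gather*}
 \tr(O_m\Gamma_\lambda)=m!\lambda^m
 \langle\varphi^{\otimes m},\Gamma_\lambda^{(m)}\varphi^{\otimes m}\rangle,\\
 \tr(O_m\widetilde\Gamma_{\lambda,L})
 =\E\big[f_L|\langle\varphi,u_\lambda\rangle|^{2m}\big]\to\E[f_LY^m].
\end{gather*}
The first quantity is bounded by \eqref{eq:operator}, and the limit of the
second is bounded uniformly in $L$. Normal ordering gives
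$O_k^2\le C\sum_{m=k}^{2k}O_m$. Truncating $O_k$ at height $M$ and using
Proposition~\ref{prop:state}, we find
\[
 \limsup_{\lambda\downarrow0}\big|\tr(O_k\Gamma_\lambda)-\E[f_LY^k]\big|
 \le M\sqrt{2\log(z/z_L)}+C/M .
\]
Letting $L\to\infty$ and then $M\to\infty$ gives
$\tr(O_k\Gamma_\lambda)\to\int Y^k\dd\mu$. By polarization, every Fourier
matrix element of $\gamma_\lambda:=k!\lambda^k\Gamma_\lambda^{(k)}$ converges
to the corresponding element of $\gamma_\mu^{(k)}$. By \eqref{eq:operator},
$0\le\gamma_\mu^{(k)}\le C(h^{-1})^{\otimes k}$. In particular,
$\gamma_\mu^{(k)}\in\gS^q$ for all $q>d/2$.

\emph{Step 2: norm convergence.}
Let $P=P_K^{\otimes k}$, which has finite rank. By \eqref{eq:operator},
$\norm{(1-P)\gamma_\lambda(1-P)}\le C(\lambda+K^{-1})$. Since $\gamma_\lambda$
is positive and uniformly bounded,
\[
 \norm{\gamma_\lambda-P\gamma_\lambda P}\le C(\lambda+K^{-1})^{1/2}.
\]
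With Step~1, this gives $\norm{\gamma_\lambda-\gamma_\mu^{(k)}}\to0$. Choose
$q_0$ with $d/2<q_0<\min\{q,2\}$. Then \eqref{eq:main-density} follows from
Lemma~\ref{lem:schatten} and the inequality
$\norm T_{\gS^q}^q\le\norm T^{q-q_0}\norm T_{\gS^{q_0}}^{q_0}$.

\emph{Step 3: optimality.}
For distinct momenta $p_1,\dots,p_k$, the corresponding diagonal element of
$\gamma_\mu^{(k)}$ is
\[
 k!\,z^{-1}\prod_ih(p_i)^{-1}\;\E\Big[e^{-\cD_0}\prod_i|\beta_{p_i}|^2\Big].
\]
Choose $\varepsilon>0$, independent of the momenta, so that each of
$e^{-\cD_0}$ and $\prod_i|\beta_{p_i}|^2$ exceeds $\varepsilon$ with
probability at least $3/4$. The expectation is then at least $\varepsilon^2/2$.
Since $\sum_ph(p)^{-d/2}=\infty$, the diagonal is not in $\ell^{d/2}$. Hence
$\gamma_\mu^{(k)}\notin\gS^{d/2}$.
\end{proof}

\section{The supercritical regime}\label{sec:super}

We now prove Theorem~\ref{thm:super}. Let $d=3$ and $g>g_c$, and put
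\[
 \kappa=\frac23\sqrt{\frac2g}=\frac1{6\pi}\sqrt{\frac{g_c}g}<\frac1{6\pi},
 \qquad F(\alpha)=\Psi(\alpha)-\kappa\alpha^{3/2}.
\]
Since $\Psi(\alpha)\le C\alpha$, the function $F$ attains its maximum
$\mathsf P(g)$. This maximum is positive by Lemma~\ref{lem:rate}. We will use
Young's inequality
\begin{equation}\label{eq:young}
 \frac g6x^3+\kappa t^{3/2}\ge tx\quad(x,t\ge0),
 \qquad\text{with equality if }t=\frac g2x^2 .
\end{equation}

\subsection{Lower bounds on the partition functions}

Fix $t\ge0$. Replace $h$ by $h+t$ in the free state if $\lambda>0$, and in the
Gaussian measure if $\lambda=0$. In the latter case, read $\rho(f)$ as
$\cM_0^f$. A mode-by-mode computation shows that this multiplies the state, or
the measure, by $\exp(-t\rho(1)-V\psi_\lambda(t))$. Let
$\sigma=\psi_\lambda'(t)\ge0$. By translation invariance, $\rho(f)$ now has
mean $-\sigma\int f$. The relative entropy with respect to the original state
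or measure is therefore $V(t\sigma-\psi_\lambda(t))$.

For $f\ge0$, write $\rho(f)=Y-\sigma\int f$. The estimates of
Section~\ref{sec:classical} apply to $h+t$ with the same constants, because the
covariance only decreases. They give $\E|Y|^3\le C\norm f_3^3$, uniformly in
$t$. Since $\E Y=0$,
\[
 \E\rho(f)^3=\E Y^3-3\sigma\Big(\int f\Big)\E Y^2-\sigma^3\Big(\int f\Big)^3
 \le C\norm f_3^3-\sigma^3\Big(\int f\Big)^3 .
\]
The mean interaction energy is thus at most $C-gV\sigma^3/6$. The quantum and
classical variational principles, together with \eqref{eq:young}, give
\begin{equation}\label{eq:lower}
 \log\frac{Z_\lambda}{Z_0}\ge V\big(\psi_\lambda(t)-\kappa t^{3/2}\big)-C,
 \qquad
 \log z\ge V\big(\psi_0(t)-\kappa t^{3/2}\big)-C .
\end{equation}
Letting $t\to\infty$ in the second inequality shows that $z=\infty$. In the
first, take $t=\alpha/\lambda$, where $\alpha$ maximizes $F$. By
\eqref{eq:scaling},
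\begin{equation}\label{eq:liminf}
 \liminf_{\lambda\downarrow0}\lambda^{3/2}\log\frac{Z_\lambda}{Z_0}\ge V\mathsf P(g).
\end{equation}

\subsection{Upper bound on the partition function}

Let $\QQ$ be the position law of $\Gamma_\lambda$, and put
$H=1+\cH_{\rm cl}(\QQ,\PP_\lambda)$. Then
\[
 \log\frac{Z_\lambda}{Z_0}=-\cH(\Gamma_\lambda,\Gamma_0)-\E_\QQ W_\lambda
 \le\E_\QQ W_\lambda^--H+1 .
\]
By \eqref{eq:crude} and by \eqref{eq:lower} with $t=0$, we have
$H\le C\lambda^{-3/2}$.

Use the decomposition \eqref{eq:split} with $N=\lambda^{-1/2}$. For every
configuration,
\begin{equation}\label{eq:det}
 0\le y_\omega\le\varrho_\lambda\le C\lambda^{-1/2},\qquad
 \Xi''_-\le\varrho_\lambda\norm{J_\omega''}_1\le C\norm{J_\omega}_3 .
\end{equation}
Hence $W_\lambda^-\le\frac16\norm{\Xi'_-}_*^3+C\lambda^{-1}$. Combining this
with \eqref{eq:split}, \eqref{eq:y} and \eqref{eq:entropy}, we get
\[
 \log\frac{Z_\lambda}{Z_0}\le\int\dd\varpi\;\E_\QQ\int
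 \Big(\frac g6y_\omega^3-I_\lambda(y_\omega)\Big)\dd r+C\lambda^{-1}.
\]
Take $t=gy_\omega^2/2$ in the definition of $I_\lambda$. By \eqref{eq:young},
the integrand is at most $\psi_\lambda(t)-\kappa t^{3/2}$. Since
$\lambda t\le C$, estimate \eqref{eq:scaling} gives
\begin{equation}\label{eq:upper}
 \lambda^{3/2}\log\frac{Z_\lambda}{Z_0}
 \le\int\dd\varpi\;\E_\QQ\int F\Big(\frac g2\lambda y_\omega^2\Big)\dd r+o(1)
 \le V\mathsf P(g)+o(1).
\end{equation}
Together with \eqref{eq:liminf}, this proves \eqref{eq:super-free}.

\subsection{Vanishing of the reduced density matrices}

Choose $x_0>0$ such that $F(gx^2/2)\le\mathsf P(g)/2$ for $0\le x\le2x_0$. The
measure $\QQ$ is translation invariant, so none of the probabilities below
depends on $r$. Comparing \eqref{eq:liminf} with \eqref{eq:upper} gives
\[
 \int\QQ\big(y_\omega(r)\le2x_0\lambda^{-1/2}\big)\dd\varpi\to0 .
\]
By \eqref{eq:number} and \eqref{eq:det},
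$\E_\QQ\Xi''_+\le\varrho_\lambda\norm{J''_\omega}_1\le
Cb_\omega\norm{j_\omega}_3$. Markov's inequality then shows that
\[
 \delta_\lambda:=\int\QQ\big(\Xi(\omega,r)>-x_0b_\omega\lambda^{-1/2}\big)\dd\varpi\to0 .
\]

Fix open paths $w$ with $|\ell|$ legs, and let
$\phi(s,\omega,r)=\lambda\sum_{x\in X_s(w)}J_\omega(x-r)$. The measure
\[
 \dd\mathfrak m=\frac{b_\omega^2\,\phi}{g\lambda|\ell|}\,
 \frac{\mathrm ds}\lambda\dd\nu\dd r
\]
is a probability measure whose $\omega$-marginal is $\varpi$. Let $\Xi$ be the
field of $X_s(\eta)$. Since $(\Xi+\phi)^3-\Xi^3\ge\frac34\Xi^2\phi$,
\[
 U(\eta\cup w)-U(\eta)\ge\frac{g\lambda|\ell|}8
 \int(\Xi/b_\omega)^2\dd\mathfrak m .
\]
Weight the loop measure by $e^{-U}/\El e^{-U}$. By \eqref{eq:G1}, each $X_s$
then has law $\QQ$, so the expectation of
$\mathfrak m\{\Xi>-x_0b_\omega\lambda^{-1/2}\}$ equals $\delta_\lambda$. This
mass is at most $1/2$ with probability at least $1-2\delta_\lambda$. On that
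event, $U(\eta\cup w)-U(\eta)\ge gx_0^2|\ell|/16$. Hence
\[
 R(w)\le2\delta_\lambda+e^{-c|\ell|}.
\]
We insert this in \eqref{eq:G2}. By \eqref{eq:heat},
$\norm{e^{-sh}}_{\gS^2}\le Cs^{-3/4}$, and therefore
\[
 \lambda^k\norm{\Gamma_\lambda^{(k)}}_{\gS^2}
 \le2\delta_\lambda\norm{\mathsf C_\lambda}_{\gS^2}^k
 +\Big(\lambda\sum_{m\ge1}e^{-cm}\norm{e^{-m\lambda h}}_{\gS^2}\Big)^k
 \le C(\delta_\lambda+\lambda^{k/4})\to0 .
\]
This completes the proof of Theorem~\ref{thm:super}. \qed

\appendix

\section{Lattice sums and the rate function}\label{app:rate}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Summing over $\ell$, we find
\[
 \psi_\lambda''(t)=\frac1V\sum_p\frac{\lambda^2}{4\sinh^2(\lambda(h(p)+t)/2)}
 \le\frac1V\sum_p\frac1{(h(p)+t)^2}=\psi_0''(t)\le C(1+t)^{d/2-2}.
\]
Hence $\psi_\lambda\le\psi_0\le Ct^{3/2}$ and $I_\lambda\ge I_0$. If $d=2$, the
same bound gives $\psi_0(t)\le Ct^{5/4}$. Then $I_0(x)\ge cx^5$, and
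\eqref{eq:rate} holds for every $g$.

Let $d=3$ and $m=\sqrt{1+t}$. The kernel of $(-\Delta+m^2)^{-2}$ on
$\mathbb R^3$ is $e^{-m|x|}/(8\pi m)$, so periodization gives
\[
 \psi_0''(t)=\frac1{8\pi m}\sum_{n\in\Z^3}e^{-2\pi m|n|}.
\]
Put $\psi_\infty(t)=\frac1{6\pi}((1+t)^{3/2}-1)-\frac t{4\pi}$, which is the
contribution of $n=0$. Integrating twice, we obtain
\[
 \psi_\infty(t)\le\psi_0(t)\le\psi_\infty(t)+\varepsilon_*t,
 \qquad\varepsilon_*=\sum_{n\ne0}\frac{e^{-2\pi|n|}}{8\pi^2|n|}.
\]
This gives the asymptotics of $\psi_0$. At most $26i^2$ lattice points have
$|n|_\infty=i$, so
\[
 \varepsilon_*\le\frac{26}{8\pi^2}\sum_{i\ge1}ie^{-2\pi i}<10^{-3}.
\]
The inverse of $\psi_\infty'(t)=(\sqrt{1+t}-1)/(4\pi)$ is
$x\mapsto8\pi x+16\pi^2x^2$. Therefore, for $x\ge\varepsilon_*$,
\begin{align*}
 I_0(x)&\ge4\pi(x-\varepsilon_*)^2+\frac{16\pi^2}3(x-\varepsilon_*)^3\\
 &\ge\frac{g_c}6x^3+(4\pi-16\pi^2\varepsilon_*)x^2-C(1+x).
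\end{align*}
Since $4\pi-16\pi^2\varepsilon_*>2$, this proves \eqref{eq:rate} for
$g\le g_c$.

Next, as $\alpha\downarrow0$,
\[
 \Psi''(\alpha)=(4\pi)^{-3/2}\sum_{\ell\ge1}\ell^{-1/2}e^{-\ell\alpha}
 \sim\frac1{8\pi\sqrt\alpha},
\]
which gives the asymptotics of $\Psi$. Finally, $0\le\mathsf e(y)\le y$ for
$y\ge0$, so \eqref{eq:scaling} holds with
\[
 \varepsilon_\lambda=\sum_{\ell\ge1}
 \big|\lambda^{3/2}G_{\ell\lambda}-(4\pi\ell)^{-3/2}\big| .
\]
This tends to zero by \eqref{eq:heat} and dominated convergence.
\end{proof}

\end{document}
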